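\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper, centering]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\newcommand{\KK}{\mathcal K}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Pico}{\mathrm{Pic}^0}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Char}{\mathrm{char}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
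\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Syzygies of finite quotients of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Lazarsfeld's conjecture to the quotient of an abelian variety by an arbitrary finite group $G$, in every characteristic: the $m$-th power of an ample line bundle on the quotient has the property $(N_p)$ as soon as $m>|G|(p+2)$, whatever the dimension. For Kummer varieties, including those of characteristic two, $m\geq p+2$ is enough.
\end{abstract}

\maketitle

\setlength{\parskip}{.1 in}

\section{Introduction}

Let $L$ be an ample line bundle on an abelian variety $A$ over an algebraically closed field $\K$, and let $p\geq 0$ be an integer. As conjectured by Lazarsfeld, the inequality
\begin{equation}\label{laz}
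m>p+2
\end{equation}
guarantees that $L^m$ has the property $(N_p)$. This is a theorem of Pareschi \cite{pa} in characteristic zero and of Caucci \cite{ca1} in general. The property is recalled in \S\ref{secNp}. Its first two instances are projective normality and the generation of the homogeneous ideal by quadrics.

The dimension of $A$ does not appear in \eqref{laz}. It is natural to ask whether this feature survives on the quotient $\pi\colon A\to X=A/G$ by a finite group of automorphisms of the variety $A$. There are two obstacles. First, the sections of a line bundle on $X$ give only an incomplete linear system on $A$. Second, if $\Char(\K)$ divides $|G|$, then $\OO_X$ need not split off from $\pi_*\OO_A$, so that vanishing theorems on $A$ do not formally descend to $X$. We answer the question affirmatively, with no assumption on the group, on its fixed points or on the characteristic.

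\begin{theorem}\label{main}
Let $G$ be a finite group acting on an abelian variety $A$ over an algebraically closed field, and let $H$ be an ample line bundle on $X=A/G$. Then $H^i(X,H)=0$ for all $i>0$, and $H^m$ has the property $(N_p)$ whenever
\[
m>|G|\,(p+2).
\]
Moreover, $H^m$ is globally generated if $m>|G|$, and its section ring is Koszul if $m>4|G|$.
\end{theorem}

Earlier work concerns two kinds of actions. Free quotients of complex abelian varieties were studied by Chintapalli and Iyer \cite{ci}. The case that has received most attention is that of the Kummer variety $A/\{\pm1\}$, always assuming $\Char(\K)\neq2$. There, $H^m$ is projectively normal for $m\geq2$ by Sasaki \cite{sa}, its ideal is generated by quadrics for $m\geq3$ by Khaled \cite{kh}, and Tirabassi \cite{ti} obtained $(N_p)$ for $m\geq p+2$ under further restrictions on the characteristic. The stronger bound $m>\frac{p+2}{2}$ is stated by Caucci \cite{ca2} and by Jeon and Tirabassi \cite{jt} (see Remark \ref{remP1}). In characteristic two, the singularities of Kummer varieties and explicit models of Kummer surfaces have been investigated (see, e.g., \cite{sc,gh}), but we know of no result on projective normality in arbitrary dimension. Our method fills this gap.

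\begin{theorem}\label{kummer}
Let $H$ be an ample line bundle on a Kummer variety $A/\{\pm1\}$, in any characteristic. If $m\geq p+2$, then $H^m$ has the property $(N_p)$. If $m\geq3$, its section ring is Koszul.
\end{theorem}

For permutation actions, the order of the group can be replaced by the number of letters. This applies in particular to the symmetric products of an abelian variety.

\begin{theorem}\label{perm}
Assume that $\Char(\K)$ is zero or greater than $n$. Let $L$ be an ample line bundle on an abelian variety $A_0$, let $G\subseteq\mathfrak S_n$ permute the factors of $A_0^n$, and let $H$ be a line bundle on $A_0^n/G$ with $\pi^*H\simeq L^{\boxtimes n}$. If $m>n(p+2)$, then $H^m$ has the property $(N_p)$.
\end{theorem}

\noindent For $p=0$ this is optimal up to a factor of about $2$, and in particular no bound in Theorem \ref{main} can be independent of $G$. The factor $|G|$ is optimal in the numerical criterion from which Theorem \ref{main} is deduced (for both facts see Remark \ref{remsharp}). On the other hand, we do not determine the best dependence on $G$ in Theorem \ref{main} itself, nor whether $m>\frac{p+2}{2}$ suffices for Kummer varieties in characteristic two.

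The proofs use the $\Q$-twists and the basepoint-freeness threshold of Jiang and Pareschi \cite{jp} and the preservation of vanishing of Pareschi and Popa \cite{pp}, combined as in \cite{ca1}. The new ingredient is Theorem \ref{van}, a vanishing theorem for the invariant part of the ideal of an arrangement of abelian subvarieties. Its model is the theorem of Derksen and Sidman \cite{ds1,ds2} on the regularity of subspace arrangements, and, as Derksen \cite{de} did for linear actions, we apply it to the union of the graphs of the elements of $G$. Wild actions are handled by a derived form of the Brauer construction \cite{br}. Symonds used the Brauer construction for a related purpose in the study of modular invariants \cite{sy2} (see also \cite{sy1}).

\section{Finite quotients: transfers and norms}\label{secquot}

Throughout the paper $\K$ is algebraically closed, of arbitrary characteristic. An automorphism $g$ of the variety underlying an abelian variety is a group automorphism $\bar g$ followed by a translation. We write $t_c$ for the translation by $c$, and $\mu_b$ for the multiplication by an integer $b$.

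Let $P$ be a finite group acting on an abelian variety $B$, with quotient map $\pi_P\colon B\to B/P$. A $P$-equivariant coherent sheaf $\MM$ on $B$ will be regarded as a sheaf on $B/P$ with an action of $P$. Let $\Omega$ be the disjoint union of the $P$-sets $P/Q$, where $Q$ runs through the \emph{proper} subgroups of $P$. For $n\geq0$ put
\[
C_n(\MM):=\big(\MM\otimes_{\K}\K[\Omega^n]\big)^P .
\]
The maps $(\omega_1,\dots,\omega_n)\mapsto\sum_k(-1)^{k-1}(\omega_1,\dots,\widehat{\omega_k},\dots,\omega_n)$ make $C_\bullet(\MM)$ into a chain complex of coherent sheaves on $B/P$. Its homology sheaves are denoted by $\Phi_j(\MM)$.

We have $C_0(\MM)=\MM^P$. For $n\geq1$, splitting $\Omega^n$ into orbits shows that $C_n(\MM)$ is a direct sum of sheaves $\MM^Q$ with $Q\subsetneq P$. The first differential is the sum of the transfers $\Tr_Q^P=\sum_{h\in P/Q}h$, so that
\[
\Phi_0(\MM)=\MM^P\Big/\sum_{Q\subsetneq P}\Tr_Q^P(\MM^Q)
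\]
is the Brauer quotient of $\MM$. In particular, $\Phi_0(\OO_B)=\OO_Z$ for a closed subscheme $Z\subseteq B/P$. If $P$ is trivial, then $Z=B$ and $C_\bullet(\MM)=\MM$. The next two lemmas are standard in modular representation theory, and we include their proofs.

\begin{lemma}\label{transfer}
Let $u\colon\MM\to\MM'$ be a morphism between $P$-equivariant coherent sheaves which commutes with a proper subgroup $Q$. Then $\sum_{h\in P/Q}huh^{-1}$ induces the zero map $\Phi_j(\MM)\to\Phi_j(\MM')$. In particular, every $\Phi_j(\MM)$ is an $\OO_Z$-module.
\end{lemma}

\begin{proof}
The $P$-equivariant maps
\[
s\otimes(\omega_1,\dots,\omega_n)\longmapsto\sum_{h\in P/Q}huh^{-1}(s)\otimes(hQ,\omega_1,\dots,\omega_n)
\]
form a null-homotopy. For the last assertion, let $u$ be the multiplication by a local section of $\OO_B^Q$.
\end{proof}

\begin{lemma}\label{norm}
Assume that $Z\neq\emptyset$, and let $F\subseteq B$ be the fixed locus of $P$, with its reduced structure.
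\begin{enumerate}
\item The order $q:=|P|$ is $1$ or a power of $\Char(\K)$, and the support of $Z$ is $\pi_P(F)$.
\item The norm $N(f):=\prod_{h\in P}hf$ defines a morphism of schemes $\nu\colon Z\to B$, not $\K$-linear in general. The composition $F\to Z\to B$ is the $q$-th power absolute Frobenius $\Fr_q$ of $F$, followed by the inclusion.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If a proper subgroup $Q$ has index invertible in $\K$, then $\Tr_Q^P(1)$ is a unit and $Z$ is empty. Taking for $Q$ a Sylow subgroup, or the trivial group in characteristic zero, gives the first assertion. Hence all proper subgroups have index zero in $\K$, and all transfers vanish on $F$. If instead a point $b$ has stabilizer $Q\neq P$, take a function $f$ on an invariant affine neighbourhood of $b$ which equals $1$ at $b$ and $0$ on the rest of the orbit. Then $\Tr_Q^P(\prod_{h\in Q}hf)$ takes the value $1$ at $b$.

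(2) Let $f,f'$ be functions on an invariant affine open set. Then
\begin{equation}\label{additive}
N(f+f')-N(f)-N(f')=\sum_{\emptyset\neq W\subsetneq P}\ \prod_{h\in W}hf\prod_{h\notin W}hf' .
\end{equation}
The group $P$ permutes the subsets $W$ by left multiplication, with proper stabilizers. The sum over the orbit of $W$ is the transfer, from the stabilizer of $W$, of the term indexed by $W$. Thus $N$ is a ring homomorphism modulo transfers, and these homomorphisms glue to a morphism $\nu$. Finally, $N(f)$ restricts to $f^q$ on $F$.
\end{proof}

The following fact is due to Mumford when $\Char(\K)\neq2$ (see \cite[Lemma 1.2]{sa}). It is needed only for Theorem \ref{kummer}.

\begin{lemma}\label{square}
In any characteristic, the pullback $L$ to $A$ of a line bundle on $X=A/\{\pm1\}$ is a square.
\end{lemma}

\begin{proof}
By \cite[\S23, Theorem 3]{mum}, it is enough to show that $\phi_L\colon A\to\widehat A$ kills the group scheme $S:=A[2]$. Let $\tau$ be the translation of $A\times S$ by the tautological point $s\in A(S)$, and put $\alpha:=\phi_L(s)\in\widehat A(S)$. Since $\tau$ commutes with $-1$, it descends to $X\times S$. Up to a line bundle coming from $S$, the rigidified line bundle corresponding to $\alpha$ is $\tau^*L_S\otimes L_S^{-1}$, so it is pulled back from $X\times S$. Therefore $-1$ lifts to an automorphism $\iota$ of the associated $\Gm$-torsor $\EE$, and $\iota$ is the identity over the fixed scheme $A[2]\times S$.

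The torsor $\EE$ is a commutative extension of $A\times S$ by $\Gm$ over $S$ \cite[III.18]{oo}. As $2\alpha=0$, there is a character $\chi\colon\EE\to\Gm$ whose restriction to $\Gm$ is the squaring map. The map $e\mapsto\chi(e)e^{-1}$ is a lift of $-1$ to the torsor, equal to the identity over the zero section, so it coincides with $\iota$. Hence the homomorphism $e\mapsto e^2\chi(e)^{-1}$, which covers $\mu_2$, is trivial over $A[2]\times S$. It thus induces a splitting of $\EE\to A\times S$, and $\alpha=0$.
\end{proof}

\section{The property $(N_p)$}\label{secNp}

Let $H$ be an ample and globally generated line bundle on a projective variety $X$. We view its section ring $R_H:=\bigoplus_{h\geq0}H^0(X,H^h)$ as a graded module over $S_H:=\mathrm{Sym}\,H^0(X,H)$, with minimal graded free resolution $E_\bullet$.

\begin{definition}[\cite{gl}]
The line bundle $H$ has the \emph{property} $(N_p)$ if $E_0=S_H$ and, for $1\leq i\leq p$, the module $E_i$ is a direct sum of copies of $S_H(-i-1)$.
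\end{definition}

The ring $R_H$ is \emph{Koszul} if $\K$ has a linear free resolution over $R_H$. For a globally generated vector bundle $\FF$ on $X$, let $M_\FF$ be the vector bundle defined by
\begin{equation}\label{kernel}
0\to M_\FF\to H^0(X,\FF)\otimes\OO_X\to\FF\to0 .
\end{equation}
We use the criterion below, which holds in every characteristic. It is \cite[Proposition 4.1]{ca1}, which rests on a result of Kempf \cite{ke}, in the corrected form given in \cite[\S3.1]{ca2}.

\begin{proposition}\label{criterion}
If $H^1(X,M_H^{\otimes(i+1)}\otimes H^h)=0$ for all $0\leq i\leq p$ and $h\geq1$, then $H$ has the property $(N_p)$.
\end{proposition}

\section{$\Q$-twisted complexes on abelian varieties}\label{secIT}

From now on, a \emph{complex} is an object of the bounded derived category of coherent sheaves, and tensor products and pullbacks of complexes are derived. Let $A$ be an abelian variety. Extending the usual terminology for sheaves, we say that a complex $\GG$ on $A$ is $IT(0)$ if
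\[
H^i(A,\GG\otimes\alpha)=0\qquad\text{for all } i>0 \text{ and all } \alpha\in\Pico(A).
\]
Nothing is required in negative degrees. By base change and Nakayama's lemma, this means that the Fourier--Mukai transform $\widehat\GG$ has no cohomology sheaves in positive degrees.

\begin{lemma}[{\cite[Theorem 4.17]{mu1}}]\label{homog}
A coherent sheaf on $A$ which is isomorphic to all its translates is locally free, and it has a filtration whose quotients are line bundles in $\Pico(A)$.
\end{lemma}

The first part of the next lemma is the preservation of vanishing of \cite[Proposition 3.1]{pp}, stated for complexes.

\begin{lemma}\label{IT}
Let $\GG,\GG_1,\GG_2$ be complexes on $A$.
\begin{enumerate}
\item If $\GG_1$ and $\GG_2$ are $IT(0)$, so is $\GG_1\otimes\GG_2$.
\item Let $f\colon C\to A$ be a finite morphism from an abelian variety. If $\GG$ is $IT(0)$, so is $f^*\GG$. The converse holds if $f$ is surjective.
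\item In positive characteristic, if $\GG$ is $IT(0)$, so is $\Fr_q^*\GG$.
\end{enumerate}
\end{lemma}

\begin{proof}
Mukai's inversion theorem \cite[Theorem 2.2]{mu2} and the projection formula give
\begin{equation}\label{parseval}
H^i(A,\GG_1\otimes\GG_2)\simeq H^{i+\dim A}\big(\widehat A,\ \widehat{\GG_1}\otimes(-1)^*\widehat{\GG_2}\big)
\end{equation}
for any two complexes. Under the assumptions of (1), the complex on the right lies in degrees $\leq0$, so both sides vanish for $i>0$. The same holds with $\GG_1\otimes\alpha$ in place of $\GG_1$.

In (2), the map $f^*\colon\Pico(A)\to\Pico(C)$ is surjective. The transform of $f_*\OO_C$ lies in degrees $\leq\dim C$ and is supported on the kernel of this map, which has dimension $\dim A-\dim C$. So \eqref{parseval}, applied to $\GG\otimes\alpha$ and $f_*\OO_C$, shows that $f^*\GG$ is $IT(0)$.

For the converse, let $i$ be maximal such that $H^i(A,\GG\otimes\alpha)\neq0$ for some $\alpha$. If $f$ is surjective, Lemma \ref{homog} applies to $f_*\OO_C$. Hence, for a suitable $\alpha'\in\Pico(A)$, there is a surjection $f_*\OO_C\otimes\alpha'\to\alpha$ whose kernel is filtered by elements of $\Pico(A)$. By the maximality of $i$, the group $H^i(C,f^*(\GG\otimes\alpha'))$ surjects onto $H^i(A,\GG\otimes\alpha)$. Thus $i\leq0$.

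Finally, $\Fr_q$ is the relative Frobenius isogeny followed by the base change along an automorphism of $\K$, so (3) follows from (2).
\end{proof}

Following \cite{jp}, a \emph{$\Q$-twisted complex} $\GG\la\lambda\ra$ is a pair consisting of a complex and a class $\lambda\in\NS(A)_\Q$. It is $IT(0)$ if $\mu_b^*\GG\otimes L$ is, where $b>0$ and $L$ is a line bundle of class $b^2\lambda$. By Lemma \ref{IT}(2), the choices do not matter. We set
\begin{gather*}
\GG_1\la\lambda_1\ra\otimes\GG_2\la\lambda_2\ra=(\GG_1\otimes\GG_2)\la\lambda_1+\lambda_2\ra,\\
f^*(\GG\la\lambda\ra)=(f^*\GG)\la f^*\lambda\ra,\qquad \Fr_q^*(\GG\la\lambda\ra)=(\Fr_q^*\GG)\la q\lambda\ra .
\end{gather*}
Pulling back by a sufficiently divisible $\mu_b$, we see that Lemma \ref{IT} holds for $\Q$-twisted complexes too. If $\eta$ is an ample class, then $\OO_A\la\eta\ra$ is $IT(0)$ by \cite[\S16]{mum}. In particular, adding an ample class to the twist preserves the $IT(0)$ property. So does taking exterior products, by the K\"unneth formula.

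\subsection{The basepoint-freeness threshold}
Let $\II_0$ be the ideal of the origin, and let $\theta\in\NS(A)$ be ample. Jiang and Pareschi's threshold is
\[
\beta(\theta):=\inf\{t\in\Q_{>0}\mid \II_0\la t\theta\ra\text{ is }IT(0)\}.
\]
In every characteristic one has (see \cite[\S8]{jp} and \cite[\S3]{ca1})
\begin{equation}\label{beta}
\beta(m\theta)=\frac{\beta(\theta)}{m}\leq\frac1m .
\end{equation}

\begin{lemma}\label{fibre}
Let $\delta\colon B\to A$ be a morphism from an abelian variety which becomes the second projection under an isomorphism of varieties $B\simeq B'\times A$, with $B'$ abelian. Let $\II$ be the ideal of $\delta^{-1}(0)$. Then $\II\la t\delta^*\theta+\eta\ra$ is $IT(0)$ for every rational $t>\beta(\theta)$ and every ample $\eta\in\NS(B)_\Q$.
\end{lemma}

\begin{proof}
The exterior product $\OO_{B'}\la\eta'\ra\boxtimes\II_0\la t\theta\ra$ is $IT(0)$ for any ample class $\eta'$ on $B'$. Take $\eta'$ so small that $\eta$ minus the pullback of $\eta'$ is ample.
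\end{proof}

\section{A vanishing theorem for invariant arrangements}\label{secvan}

Let $G$ be a finite group acting on an abelian variety $B$, with quotient $\pi_G\colon B\to B/G$.

\begin{definition}\label{arr}
A \emph{weighted $G$-arrangement} on $B$ consists of:
\begin{itemize}
\item a finite $G$-set $\Sigma$, all of whose stabilizers have order invertible in $\K$;
\item for each $i\in\Sigma$, a translate $B_i$ of an abelian subvariety, with ideal $\II_i$, and an ample class $\lambda_i\in\NS(B)_\Q$, such that $\II_i\la\lambda_i\ra$ is $IT(0)$, $gB_i=B_{gi}$ and $g^*\lambda_{gi}=\lambda_i$ for all $g\in G$;
\item a $G$-stable collection $\mathcal S$ of subsets of $\Sigma$.
\end{itemize}
Its \emph{ideal} and its \emph{weight} are
\[
\JJ:=\bigcap_{\sigma\in\mathcal S}\ \sum_{i\in\sigma}\II_i\qquad\text{and}\qquad\lambda:=\sum_{i\in\Sigma}\lambda_i .
\]
\end{definition}

\noindent The main example is when $\mathcal S$ consists of the singletons, so that $\JJ$ is the ideal of $\bigcup_iB_i$. An empty intersection of ideals is understood to be $\OO_B$.

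\begin{theorem}\label{van}
Let $\JJ$ and $\lambda$ be the ideal and the weight of a weighted $G$-arrangement. If $\FF$ is a vector bundle on $B/G$ such that $(\pi_G^*\FF)\la-\lambda\ra$ is $IT(0)$, then
\[
H^n(B/G,\ \JJ^G\otimes\FF)=0\qquad\text{for all }n>0 .
\]
\end{theorem}

The empty arrangement gives the following substitute for the splitting of $\OO_{B/G}\to\pi_{G*}\OO_B$.

\begin{corollary}\label{descent}
A vector bundle on $B/G$ whose pullback to $B$ is $IT(0)$ has no higher cohomology.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{van}]
We keep the name $\FF$ for the pullbacks of $\FF$ to the intermediate quotients, and we call a sheaf or a complex \emph{acyclic} if its cohomology groups vanish in positive degrees. The heart of the matter is the following statement, in the notation of \S\ref{secquot}.

\begin{claim}\label{claim}
For every subgroup $P\subseteq G$ and every $j\geq0$, the sheaf $\Phi_j(\JJ)\otimes\FF$ on $B/P$ is acyclic.
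\end{claim}

\noindent Granting this, we show by induction on $|P|$ that $\JJ^P\otimes\FF$ is acyclic on $B/P$. Put $C_n:=C_n(\JJ)\otimes\FF$, placed in cohomological degree $-n$. The complex $C_\bullet$ may be unbounded on the left, which is harmless because $B/P$ has finite cohomological dimension. By the Claim, $H^n(B/P,C_\bullet)=0$ for $n>0$. By induction, the terms of the quotient $C_{\geq1}=C_\bullet/C_0$ are acyclic. Since they lie in degrees $\leq-1$, we get $H^n(B/P,C_{\geq1})=0$ for $n\geq0$. The exact sequence
\[
H^{n-1}(B/P,C_{\geq1})\to H^n(B/P,\JJ^P\otimes\FF)\to H^n(B/P,C_\bullet)
\]
completes the induction. The case $P=G$ is the theorem.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim}]
Fix $P$ and $j$. By Lemma \ref{transfer} we may assume that $Z\neq\emptyset$, and we use the notation of Lemma \ref{norm}. As $q=|P|$ is $1$ or a power of the characteristic, $P$ acts freely on $\Sigma$. Let $R\subseteq\Sigma$ be a set of representatives of its orbits. For $S\subseteq R$ put
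\[
\JJ_S:=\bigcap_{\sigma\in\mathcal S,\ \sigma\subseteq PS}\ \sum_{i\in\sigma}\II_i\qquad\text{and}\qquad\MM_S:=\Phi_j(\JJ_S).
\]
The ideals $\JJ_S$ are $P$-stable, they decrease as $S$ grows, and $\JJ_R=\JJ$. For $S,T,U\subseteq R$, consider the complex on $Z$
\[
\KK(S,T,U):=\FF\otimes\MM_S\otimes\bigotimes_{i\in T}\nu^*\II_i\otimes\bigotimes_{i\in U}\nu^*\OO_{B_i}.
\]
It is bounded, since coherent sheaves on $B$ are perfect complexes. We are going to prove that
\begin{equation}\label{goal}
\KK(S,T,U)\ \text{ is acyclic whenever }\ S\cap T=\emptyset .
\end{equation}
The Claim is the case $S=R$, $T=U=\emptyset$. We argue by induction on $|S\smallsetminus U|$.

\noindent\emph{Step 1: the case $S\subseteq U$.} The complex
\[
\NN:=\MM_S\otimes\bigotimes_{i\in U}\nu^*\OO_{B_i}
\]
lies in degrees $\leq0$ and is supported on $\pi_P(C)$, where $C:=(F\cap\bigcap_{i\in U}B_i)_{\mathrm{red}}$. We may assume that $C$ is not empty. Then it is a coset of the reduced closed subgroup
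\[
C':=\{c\in B\mid \bar hc=c\text{ for all }h\in P,\ \ c+B_i=B_i\text{ for all }i\in U\}.
\]
For $c\in C'$, the translation $t_c$ commutes with $P$, so it induces an automorphism of $Z$ compatible with $\nu$. It preserves $B_{hi}$ for all $h\in P$ and $i\in U$, hence it preserves $\JJ_S$, because $S\subseteq U$. Therefore $t_c^*\NN\simeq\NN$.

Let $D$ be a connected component of $C$, and let $\overline D\subseteq Z$ be its reduced image. The varieties $\overline D$ are pairwise disjoint, as $\pi_P$ is injective on $F$. Each of them is an orbit of the identity component of $C'$ acting on $B/P$, with finite stabilizer. So, after choosing origins, $D\to\overline D$ is an isogeny of abelian varieties.

Filter the cohomology sheaves of $\NN$ by the powers of the ideal of $\bigcup\overline D$. On each $\overline D$, the quotients are isomorphic to all their translates. By Lemma \ref{homog}, $\NN$ is therefore an iterated extension of complexes $\alpha[k]$, with $k\geq0$ and $\alpha\in\Pico(\overline D)$ for some $D$. By the projection formula, it remains to see that the restriction of $\FF\otimes\bigotimes_{i\in T}\nu^*\II_i$ to $\overline D$ is $IT(0)$.

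By Lemma \ref{IT}(2), this can be checked after pulling back to $D$. By Lemma \ref{norm}(2), the pullback is
\begin{equation}\label{onD}
(\pi_G^*\FF)|_D\otimes\bigotimes_{i\in T}\Fr_q^*\big(\II_i|_D\big),
\end{equation}
where restrictions are derived and $\Fr_1$ is the identity. As $P$ fixes $D$ pointwise, $\lambda_{hi}|_D=\lambda_i|_D$ for all $h\in P$, and so $\lambda|_D=q\sum_{i\in R}\lambda_i|_D$. Hence \eqref{onD} equals
\[
\big((\pi_G^*\FF)\la-\lambda\ra\big)\big|_D\ \otimes\ \bigotimes_{i\in T}\Fr_q^*\Big(\big(\II_i\la\lambda_i\ra\big)\big|_D\Big)\ \otimes\bigotimes_{i\in R\smallsetminus T}\OO_D\la q\lambda_i|_D\ra .
\]
By Lemma \ref{IT}, all the factors are $IT(0)$, and so is their product.

\noindent\emph{Step 2: a factorization.} Let $i\in S$ and $S':=S\smallsetminus\{i\}$. We show that the natural map $\nu^*\II_i\otimes\MM_S\to\MM_S$ factors as
\begin{equation}\label{factor}
\nu^*\II_i\otimes\MM_S\longrightarrow\nu^*\II_i\otimes\MM_{S'}\longrightarrow\MM_S ,
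\end{equation}
where the first arrow comes from $\JJ_S\subseteq\JJ_{S'}$. A morphism from a complex in degrees $\leq0$ to a sheaf is the same as a morphism from its $0$-th cohomology sheaf. So in this step we may work with ordinary pullbacks and tensor products, on invariant affine open sets.

A set $\sigma\subseteq PS$ either meets the orbit $Pi$ or is contained in $PS'$. Consequently
\begin{equation}\label{incl}
\Big(\prod_{h\in P}\II_{hi}\Big)\cdot\JJ_{S'}\subseteq\JJ_S .
\end{equation}
Thus, for $f\in\II_i$, multiplication by $N(f)$ is a $P$-equivariant map $\JJ_{S'}\to\JJ_S$, and it induces a map $m_f\colon\MM_{S'}\to\MM_S$. If $f,f'\in\II_i$, each term on the right of \eqref{additive} also multiplies $\JJ_{S'}$ into $\JJ_S$, by \eqref{incl}. Hence Lemma \ref{transfer} gives $m_{f+f'}=m_f+m_{f'}$. Moreover, $m_{af}=N(a)m_f$ for $a\in\OO_B$. Therefore $f\otimes s\mapsto m_f(s)$ defines the second arrow in \eqref{factor}. The composition sends $f\otimes s$ to $N(f)s$, as required.

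\noindent\emph{Step 3: the induction.} Let $i\in S\smallsetminus U$, and note that $i\notin T$. The ideal sequence of $B_i$ gives an exact triangle
\[
\KK(S,T\cup\{i\},U)\longrightarrow\KK(S,T,U)\longrightarrow\KK(S,T,U\cup\{i\})\xrightarrow{\ +1\ } .
\]
By Step 2, the first arrow factors through $\KK(S\smallsetminus\{i\},T\cup\{i\},U)$, which is acyclic by induction. Hence, in positive degrees, the cohomology of $\KK(S,T,U)$ injects into that of $\KK(S,T,U\cup\{i\})$. The latter vanishes, again by induction. This proves \eqref{goal}.
\end{proof}

\section{Proof of Theorems \ref{main}, \ref{kummer} and \ref{perm}}\label{secproof}

We return to $\pi\colon A\to X=A/G$. Let $H$ be an ample line bundle on $X$, and let $\theta\in\NS(A)$ be the class of $\pi^*H$, which is ample and $G$-invariant. We let $G$ act on $B:=A\times A$ through the \emph{second} factor, so that $B/G=A\times X$. The pullbacks of $\theta$ by the two projections are denoted by $\theta_1$ and $\theta_2$. Let $\Gamma_g:=\{(a,ga)\}\subseteq B$ be the graph of $g\in G$, and put
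\[
\JJ:=\bigcap_{g\in G}\II_{\Gamma_g}.
\]
An invariant function on $B$ vanishes on the diagonal if and only if it vanishes on every $\Gamma_g$. Hence $\JJ^G$ is the ideal of the graph of $\pi$ in $A\times X$.

\begin{definition}
A pair $(x,y)$ of positive rational numbers is \emph{admissible} for $H$ if $\JJ$ is the ideal of a weighted $G$-arrangement whose weight $\lambda$ is such that $x\theta_1+y\theta_2-\lambda$ is ample.
\end{definition}

\noindent Since ampleness is an open condition, so is admissibility.

\begin{lemma}\label{adm}
The pair $(x,y)$ is admissible in each of the following cases:
\begin{enumerate}
\item $|G|\,\beta(\theta)\,\big(\frac1x+\frac1y\big)<1$;
\item $\sum_{g\in G}\bar g=0$ in $\mathrm{End}(A)$, and $|G|\,\beta(\theta)<\min\{x,y\}$;
\item $A=A_0^n$, the group $G$ permutes the factors and has order invertible in $\K$, the class $\theta$ is the sum of the $n$ pullbacks of an ample class $\theta_0\in\NS(A_0)$, and $n\,\beta(\theta_0)\,\big(\frac1x+\frac1y\big)<1$.
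\end{enumerate}
\end{lemma}

\begin{proof}
Put $s:=\frac1x+\frac1y$. For a nef class $\xi$ on an abelian variety, $\varphi\mapsto\varphi^*\xi$ is a quadratic function of the homomorphism $\varphi$. It extends to homomorphisms with rational coefficients and takes nef values. Expanding, we find that
\begin{equation}\label{quad}
s\,(x\,\varphi^*\xi+y\,\psi^*\xi)-(\psi-\varphi)^*\xi=\frac1{xy}\,(x\varphi+y\psi)^*\xi\quad\text{is nef.}
\end{equation}

For (1) and (2), let $\Sigma=G$ with the action by left multiplication, let $B_g=\Gamma_g$, and let $\mathcal S$ consist of the singletons. The graph $\Gamma_g$ is the fibre over $0$ of $\delta_g(a,b):=b-ga$. For rational numbers $t>\beta(\theta)$ and $\varepsilon>0$, put
\[
\lambda_g:=t\,\delta_g^*\theta+\varepsilon(\theta_1+\theta_2).
\]
Then $\II_{\Gamma_g}\la\lambda_g\ra$ is $IT(0)$ by Lemma \ref{fibre}. Moreover, $h^*\lambda_{hg}=\lambda_g$ for $h\in G$, since $\delta_{hg}\circ h=\bar h\circ\delta_g$ and $\bar h^*\theta=\theta$. So we have a weighted $G$-arrangement with ideal $\JJ$. By \eqref{quad}, the class $x\theta_1+y\theta_2-\lambda$ is the sum of a nef class and of
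\[
(1-|G|\,ts)(x\theta_1+y\theta_2)-|G|\,\varepsilon(\theta_1+\theta_2).
\]
In case (1), this is ample for $t$ close to $\beta(\theta)$ and $\varepsilon$ small. In case (2), the mixed terms of the classes $\delta_g^*\theta$ add up to zero. Thus $\lambda=|G|(t+\varepsilon)(\theta_1+\theta_2)$, and we conclude in the same way.

For (3), let $\Sigma=\{1,\dots,n\}^2$, with $G$ acting on the first index. Let $B_{ij}$ be the fibre over $0$ of $\delta_{ij}(a,b):=b_i-a_j\in A_0$, and put $\lambda_{ij}:=t\,\delta_{ij}^*\theta_0+\varepsilon(\theta_1+\theta_2)$ with $t>\beta(\theta_0)$. The graph $\Gamma_g$ is the scheme-theoretic intersection of the $B_{ij}$ with $(i,j)$ in $\sigma_g:=\{(g(j),j)\mid1\leq j\leq n\}$. With $\mathcal S=\{\sigma_g\mid g\in G\}$, we again get a weighted $G$-arrangement with ideal $\JJ$. Summing \eqref{quad} over all pairs $(i,j)$ shows that $ns(x\theta_1+y\theta_2)-\sum_{i,j}\delta_{ij}^*\theta_0$ is nef, and we finish as in (1).
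\end{proof}

Admissible pairs control the kernel bundles \eqref{kernel} on $X$. For the trivial group and $\FF=H$, the next statement together with Lemma \ref{adm}(1) gives one of the inequalities in \cite[Theorem D]{jp}.

\begin{proposition}\label{kerprop}
Let $(x,y)$ be admissible, and let $\FF$ be a vector bundle on $X$ such that $(\pi^*\FF)\la-y\theta\ra$ is $IT(0)$. Then $\FF$ is globally generated, and $(\pi^*M_\FF)\la x\theta\ra$ is $IT(0)$.
\end{proposition}

\begin{proof}
Choose $x'<x$ such that $(x',y)$ is still admissible. By Corollary \ref{descent}, $\FF$ has no higher cohomology. As $\JJ^G$ is the ideal of the graph of $\pi$, the derived pushforward of $\JJ^G\otimes(\OO_A\boxtimes\FF)$ to $A$ is the complex
\[
\MM:=\big[\,H^0(X,\FF)\otimes\OO_A\xrightarrow{\ \pi^*\mathrm{ev}\ }\pi^*\FF\,\big]
\]
in degrees $0$ and $1$. Let $E$ be a vector bundle on $A$ such that $E\la-x'\theta\ra$ is $IT(0)$. Then $(E\boxtimes\pi^*\FF)\la-x'\theta_1-y\theta_2\ra$ is $IT(0)$, hence so is $(E\boxtimes\pi^*\FF)\la-\lambda\ra$. Theorem \ref{van} gives
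\begin{equation}\label{ME}
H^i(A,\MM\otimes E)=0\qquad\text{for all }i>0 .
\end{equation}

Take first for $E$ a sufficiently ample line bundle. By Serre's theorems, \eqref{ME} forces the cokernel of $\pi^*\mathrm{ev}$ to vanish. So $\FF$ is globally generated and $\MM\simeq\pi^*M_\FF$.

Next, choose $b>0$ with $b^2x\in\mathbb Z$, let $L$ be any line bundle of class $b^2x\theta$, and take $E=\mu_{b*}L$. By flat base change, a composition series of $\OO_{A[b]}$ induces a filtration of $\mu_b^*E$ whose quotients are translates of $L$. Since $x>x'$, it follows that $\mu_b^*(E\la-x'\theta\ra)$ is $IT(0)$, and so is $E\la-x'\theta\ra$. By the projection formula, \eqref{ME} now says that $\mu_b^*\MM\otimes L$ has no higher cohomology. As $L$ is arbitrary in its class, $\MM\la x\theta\ra$ is $IT(0)$.
\end{proof}

\begin{proposition}\label{final}
Let $H$ be an ample line bundle on $X=A/G$.
\begin{enumerate}
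\item If $(x,1)$ is admissible for some $x$, then $H$ is globally generated.
\item If $(\frac1{p+1},1)$ is admissible, then $H$ has the property $(N_p)$.
\item If $(\frac12,\frac12)$ is admissible, then $R_H$ is Koszul.
\end{enumerate}
\end{proposition}

\begin{proof}
If $(x,1)$ is admissible, so is $(x',y)$ for some $x'<x$ and $y<1$. Since $(\pi^*H)\la-y\theta\ra$ is $IT(0)$, Proposition \ref{kerprop} shows that $H$ is globally generated and that $(\pi^*M_H)\la x'\theta\ra$ is $IT(0)$. This proves (1).

For (2) we have $x'<\frac1{p+1}$, and we proceed as in \cite[Proposition 3.5]{ca1}. If $0\leq i\leq p$ and $h\geq1$, then $h>(i+1)x'$, so that
\[
\pi^*\big(M_H^{\otimes(i+1)}\otimes H^h\big)=\big((\pi^*M_H)\la x'\theta\ra\big)^{\otimes(i+1)}\otimes(\pi^*H^h)\la-(i+1)x'\theta\ra
\]
is $IT(0)$ by Lemma \ref{IT}(1). Corollary \ref{descent} gives the vanishing required in Proposition \ref{criterion}.

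For (3), put $\FF_0:=H$ and $\FF_{i+1}:=M_{\FF_i}\otimes H$. By Proposition \ref{kerprop} and induction, every $\FF_i$ is globally generated and $(\pi^*\FF_i)\la-\frac12\theta\ra$ is $IT(0)$. By Corollary \ref{descent}, $H^1(X,\FF_i\otimes H^h)=0$ for all $h\geq0$. Setting $N_i:=\bigoplus_{h\geq0}H^0(X,\FF_i\otimes H^h)$, we obtain from \eqref{kernel} exact sequences of graded $R_H$-modules
\[
0\to N_{i+1}(-1)\to H^0(X,\FF_i)\otimes R_H\to N_i\to0 .
\]
As $N_0(-1)$ is the irrelevant ideal of $R_H$, they splice to a linear resolution of $\K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The vanishing of the higher cohomology of $H$ is a case of Corollary \ref{descent}. By \eqref{beta} and Lemma \ref{adm}(1), a pair $(x,y)$ is admissible for $H^m$ as soon as $m>|G|(\frac1x+\frac1y)$. The remaining assertions follow from Proposition \ref{final}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kummer}]
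Here $G=\{\pm1\}$, so $\sum_g\bar g=0$. By Lemma \ref{square} and \eqref{beta}, we have $|G|\,\beta(m\theta)\leq\frac1m$. By Lemma \ref{adm}(2), the pair $(\frac1{p+1},1)$ is admissible for $H^m$ if $m>p+1$, and $(\frac12,\frac12)$ is admissible if $m>2$. Now apply Proposition \ref{final}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{perm}]
The line bundle $H$ is ample, because $\pi^*H$ is. By \eqref{beta} and Lemma \ref{adm}(3), the pair $(\frac1{p+1},1)$ is admissible for $H^m$ if $m>n(p+2)$, and Proposition \ref{final}(2) applies.
\end{proof}

\begin{remark}\label{remsharp}
Lemma \ref{adm}(1) and Proposition \ref{final}(2) show that an ample line bundle $H$ on $A/G$, not necessarily a power, has the property $(N_p)$ if
\[
\beta(\pi^*H)<\frac1{|G|\,(p+2)} .
\]
This constant cannot be improved. If $G$ is a group of translations of an elliptic curve, then $\beta(\pi^*H)=1/(|G|\deg H)$, and the condition reads $\deg H\geq p+3$. A line bundle of degree $p+2$ on an elliptic curve does not have the property $(N_p)$.

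Concerning powers, let $\Char(\K)=0$, let $L$ be a line bundle of degree one on an elliptic curve $A_0$, and let $G$ be the alternating group on $n\geq3$ letters. The bundle $L^{\boxtimes n}$ descends to $A_0^n/\mathfrak S_n$. Let $H$ be the pullback of this descent to $X=A_0^n/G$. Then
\[
H^0(X,H^m)=\mathrm{Sym}^nH^0(A_0,L^m)\oplus\textstyle\bigwedge^nH^0(A_0,L^m).
\]
For $m<n$ the second summand is zero, so all sections come from $A_0^n/\mathfrak S_n$ and $H^m$ is not very ample. By Theorem \ref{perm}, it is projectively normal for $m>2n$.
\end{remark}

\begin{remark}\label{remP1}
Let $A$ be an elliptic curve, so that $X=A/\{\pm1\}=\mathbb P^1$, and let $H=\OO(m)$ with $m\geq2$. Then $M_H\simeq\OO(-1)^{\oplus m}$, and $(\pi^*M_H)\la x\theta\ra$ is $IT(0)$ exactly when $x>\frac1m=2\beta(\theta)$. Thus Proposition \ref{kerprop}, combined with Lemma \ref{adm}(2), is sharp, and the bound in Theorem \ref{kummer} cannot be lowered by improving this estimate. In particular, $(\pi^*M_H)\la\frac1{p+1}\theta\ra$ is not $IT(0)$ when $\frac{p+2}{2}<m\leq p+1$, contrary to Lemma 5.4 in the arXiv version of \cite{ca2}. From that paper we have used only the formulation of Proposition \ref{criterion}, which is independent of that lemma.
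\end{remark}

\end{document}
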